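\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\gf}{\varphi}
\newcommand\rank{\operatorname{rank}}
\newcommand\PD{\operatorname{PD}}
\newcommand\pt{\operatorname{pt}}
\def\m{\medskip}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cory}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{constructions}[subsection]{Constructions}
\theoremstyle{remark}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Smallest symplectically aspherical manifolds]
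{The smallest symplectically aspherical 4-manifolds with abelian fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finitely generated abelian group that needs sufficiently many generators, with arbitrary torsion, we compute the least Euler characteristic of a closed symplectic 4-manifold with this fundamental group. If the rank is at least four, the minimum is attained by a symplectically aspherical manifold. The proofs use fiber sums and Luttinger surgeries.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A symplectic manifold is {\em symplectically aspherical} if its form integrates to zero over every map of the 2-sphere. K\c edra, Rudyak and Tralle \cite[Theorem 1.2]{KRT} proved that a finitely generated abelian group is the fundamental group of a closed manifold of this kind exactly when it is $\Z^2$ or has rank at least four. In the second case their manifolds have dimension four, and their construction gives no estimate of the size.

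\begin{question}\label{q:size}
What is the least Euler characteristic of a closed symplectically aspherical 4-manifold with a given abelian fundamental group?
\end{question}

Let $\Ga$ be a finitely generated abelian group. Let $d$ be its least number of generators and let $k=d-\rank\Ga$. Put
$$
\ell(d)=2-2d+\binom d2=\frac{(d-1)(d-4)}2,\qquad L(\Ga)=\ell(d)+k .
$$
Put $\eps(\Ga)=1$ if $\dim_{\F_2}\Ga/2\Ga=d$ and $4\nmid L(\Ga)$, and $\eps(\Ga)=0$ otherwise.

\begin{theorem}\label{T:main}
There is a number $d_0$ with the following property. If $d\ge d_0$, then the least Euler characteristic of a closed symplectic $4$-manifold with fundamental group $\Ga$ equals
$$
L(\Ga)+\eps(\Ga).
$$
This value is attained by a symplectically aspherical manifold if and only if $\rank\Ga\ge4$.
\end{theorem}

\begin{example}
For $\Ga=\Z^4\oplus(\Z/n)^k$ with $n>1$ odd and $k$ large, the answer to Question~\ref{q:size} is $k(k+5)/2$, whatever $n$ is.
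\end{example}

Thus asphericity, whenever it is possible, costs nothing. For {\em every} abelian group of rank at least four we also obtain the answer to Question~\ref{q:size} up to an absolute additive constant (Corollary~\ref{c:all}), and this contains the existence part of the theorem of \cite{KRT}. We do not compute $d_0$, and we do not determine the exact minimum for $d<d_0$. Some restriction on $d$ is needed, since the formula fails for $\Z^5$ by \cite{KL}.

\m
The problem of minimizing $\chi$ for a given group goes back to Hausmann and Weinberger \cite{HW}. For smooth manifolds, Kirk and Livingston \cite{KL} solved it for free abelian groups and gave estimates for the other abelian groups. The closest symplectic results are due to Baldridge and Kirk. They showed that the symmetric square of a surface of genus $g$ is a minimizer for $\Z^{2g}$ if $g\not\equiv2\pmod4$ \cite{BK1}. For a general abelian group they obtained the upper bound $\frac12d^2+\frac{19}2d+36$, with no asphericity requirement \cite{BK2}. The symmetric squares are symplectically aspherical for $g\ge3$; see \cite{DDJ} for this and for the K\"ahler side of the realization problem.

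\m
Our method is the following. A fiber sum with $C\times T^2$ along a surface $C$ adds two generators which commute with $\pi_1(C)$. If a non-separating curve on $C$ is null-homotopic, then two of these commutation relations are superfluous. Luttinger surgeries trade them for two relations of our choice, without changing $\chi$. We build a tower of such sums in which the superfluous relations are exactly as many as the missing ones. The use of Luttinger surgery to cut down a fundamental group is familiar from \cite{BK2,FPS}, and the removal of crossings of curves by means of handles is borrowed from \cite{ABKP}.

\m
Surfaces in 4-manifolds are embedded, connected and oriented.Two of them {\em cross once} if they have one common point, where they meet transversally and positively. Such a crossing of symplectic surfaces can be made orthogonal by a small isotopy \cite[Lemma 2.3]{G}, and it can be smoothed symplectically.

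\section{Fiber sums and Luttinger surgeries}\label{S:sums}

\begin{df}
Let $e_1,\dots,e_4$ be a basis of $H_1(T^4)=\Z^4$, and let
$a=e_1^*e_2^*+\kappa\, e_3^*e_4^*\in H^2(T^4;\R)$. The constant $\kappa>0$ will be fixed in Section~\ref{S:seed}. A homomorphism $\rho:H_1(M)\to\Z^4$ determines a homotopy class of maps $M\to T^4$, and we write $a$ for the pull-back of $a$ as well. We call $(M,\om,\rho)$ {\em adapted} if $[\om]=a$.
\end{df}

Since $\pi_2(T^4)=0$, adapted manifolds are symplectically aspherical.

\begin{constructions}\label{constr}
(a) {\em Adding a handle.} Let $J\subset M$ be a symplectic surface of genus $g$ with trivialized normal bundle. It has a neighborhood $J\times D^2$ with a product form. Replace $D^2$ by a one-holed torus $K$ of the same area, with standard curves $p,q$. We call $J\times K$ a {\em handle} and $\pt\times\partial K$ its {\em meridian}. This fiber sum with $J\times T^2$ increases $\chi$ by $4g-4$ and adds $\Z p\oplus\Z q$ to $H_1$. Modulo the meridian, the new fundamental group is the quotient of $\pi_1(M)*\Z^2$ in which $\Z^2$ commutes with $\pi_1(J)$.

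A symplectic surface which crosses $J$ once is continued across the handle by a one-holed torus $\pt\times K$, which we call a {\em block}.

\m
(b) {\em Surgeries in a handle.} Luttinger surgery on a Lagrangian torus, with direction $\lambda$ and coefficient $m$, reglues a neighborhood of the torus so that $\mu\lambda^m$ bounds a disc. Here $\mu$ is the meridian of the torus and $\lambda$ is the Lagrangian push-off of a simple curve on it. The result is symplectic and has the same $\chi$, and the form is unchanged outside the neighborhood \cite{Lu,ADK}. In a handle we use tori $\gamma_i\times q$ or $\gamma_i\times p$, where the $\gamma_i\subset J$ are pairwise disjoint simple closed curves. The direction $\lambda_i$ is one of the two factors.

\m
(c) {\em Splitting a surface.} Let $B$ be a symplectic surface of square zero which crosses $J$ once, at a point $o$. Let $W\subset J$ be a one-holed torus which contains $o$ and misses all the $\gamma_i$. Choose simple loops $y,z:\R/\Z\to W$ which start near $o$ and meet only once, transversally, shortly after their starting points. Let $\theta,\theta':K\to\R/\Z$ vanish outside annuli parallel to $q$ and $p$ respectively, and run once round $\R/\Z$ across these annuli.

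The graphs of $y\circ\theta$ and $z\circ\theta'$ in $W\times K$ are symplectic, because both maps have rank at most one. They meet in one point, which is positive if $z$ is suitably oriented. Complete them outside the handle by two parallel copies of $B$. We obtain symplectic surfaces $C,C'$ of square zero which cross once.

The crossing point is joined to $\partial K$ by an arc along which both maps stay near $o$. Over a neighborhood of this arc, and outside the handle, $C$ is a section of a tubular neighborhood of $C'$.
\end{constructions}

\begin{lemma}\label{L:insert}
In the situation of {\rm\ref{constr}(b)}, let $x$ be a path in $J$ transverse to the $\gamma_i$. Then $pxp^{-1}$ is homotopic to the path obtained from $x$ by inserting $\lambda_i^{\pm m_i}$ at each crossing with a curve $\gamma_i$ whose torus is $\gamma_i\times q$. The sign is determined by the sign of the crossing. The homotopy lies over a neighborhood of $x$ and of these curves. The same holds with $p$ and $q$ interchanged.
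\end{lemma}

\begin{proof}
The product of $x$ with a parallel copy of $p$ misses the tori $\gamma_i\times p$. It meets the tori $\gamma_i\times q$ once for each crossing. Remove a disc around each of these points, and replace its boundary by $\lambda_i^{\pm m_i}$.
\end{proof}

\begin{lemma}\label{L:adapted}
Let $M$ be adapted.
\begin{enumerate}
\item[(i)] It remains adapted when a handle is added, with $\rho(p)=\rho(q)=0$.
\item[(ii)] After Luttinger surgeries with $\rho(\lambda_i)=0$, the class $[\om]-a$ is a linear combination of the duals of the new core tori.
\item[(iii)] If these surgeries are as in {\rm\ref{constr}(b)}, then the form can be made adapted by a change over thin annuli parallel to the $\gamma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The new symplectic class is the pull-back of the old one under the map which collapses $K$ onto $D^2$.

(ii) The homomorphism $\rho$ passes to the new manifold. The class $[\om]-a$ vanishes outside a neighborhood of the cores, so the claim follows from the Thom isomorphism.

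(iii) Each core is homologous to a product torus parallel to it. Its dual is represented by $\xi_i\wedge\xi_i'$, where $\xi_i$ is a closed 1-form supported in an annulus parallel to $\gamma_i$ and $\xi'_i$ is a closed 1-form supported inside $K$. Take the annuli disjoint from each other and from the surgery regions. Then adding multiples of these forms does not change $\om^2$.
\end{proof}

\section{The initial manifolds}\label{S:seed}

A {\em type} is one of the pairs
$$
(b,\eps)=(0,0);\qquad (2,1),\ (3,1),\ (4,1);\qquad (3,0),\ (5,0),\ (6,0).
$$
The last three types are called {\em triangular}.

\begin{prop}\label{P:seed}
For each type and each $j\in\{4,5\}$ there is a closed adapted $4$-manifold $Z$ such that $\chi(Z)\equiv b\pmod 4$ and $H_1(Z)$ is free of rank $e\equiv j\pmod2$. It contains symplectic surfaces $F$ and $B$ of square zero which cross once, at the base point, and have the following properties.
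\begin{enumerate}
\item[(i)] $F$ has genus $4$ and contains a one-holed torus on which $\rho$ vanishes.
\item[(ii)] $B$ has genus $(e+j)/2$ and $H_1(B)\to H_1(Z)$ is onto. The kernel is generated by disjoint simple closed curves $c_1,\dots,c_j$. The curves $c_1,\dots,c_4$ bound discs in $Z\setminus F$ whose interiors miss $B$.
\item[(iii)] On $B$ there are simple based loops $s_1,\dots,s_{e-8}$ missing $c_1,\dots,c_4$, and a simple closed curve $v$ which meets $c_1$ once and has $\rho(v)=0$. If $s$ is any of these curves, then $B\setminus(s\cup c_1\cup\dots\cup c_j)$ is connected and $\rho$ maps its first homology onto $\Z^4$.
\item[(iv)] For a triangular type let $G$ be the quotient of $\pi_1(Z)$ by $v^n$, where $n$ is any odd number. Otherwise let $G=\pi_1(Z)$. Then $G$ is generated by $\pi_1(F)$ and the $s_i$. There are
$$
D=\ell(e)-\chi(Z)+\eps
$$
pairs of based loops on $B$, independent of $n$, whose commutators normally generate $[G,G]$. Each pair misses one of $c_1,\dots,c_4$.
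\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1: curves on $F$.} Let $\alpha_i,\beta_i$ ($1\le i\le 4$) be standard generators of $\pi_1(F,x_0)$. Let $x_{11}$ be a parallel copy of $\beta_1$. Take nested thin neighborhoods of $\beta_1\cup\alpha_3$ and of $\beta_1\cup\alpha_3\cup\alpha_4$, and let $x_{12},x_{13}$ be their boundary components that run along all the loops involved. These three disjoint curves meet $\alpha_1$ once each, in consecutive points of a short arc $A_1$ starting at $x_0$. Orient them coherently. Based through $A_1$, they generate the same subgroup as $\beta_1,\alpha_3,\alpha_4$.

Resolve their crossings with a parallel copy of $\alpha_1$. This gives a simple closed curve $\gamma_1$ which meets $\alpha_1$ three times with the same sign. Its three arcs, closed up in $A_1$, are $x_{11}$, $x_{12}$ and $x_{13}\alpha_1^{\pm1}$. Define $x_{2l}$ and $\gamma_2$ in the same way from $\alpha_2$ and $\beta_2,\beta_3,\beta_4$. The eight loops
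\begin{equation}\label{eq:eight}
\alpha_i,\quad x_{i1}=\beta_i,\quad x_{i1}x_{i2},\quad x_{i1}x_{i2}x_{i3}\qquad(i=1,2)
\end{equation}
generate $\pi_1(F)$. Finally, let $\eta$ be isotopic to $\beta_1$, and let $\eta^*$ be a simple curve of class $\alpha_1+\beta_2$ which meets $\eta$ once. Place them so that they miss $x_0$, while a parallel copy of $\eta^*$ passes through $x_0$.

\m
{\em Step 2: surfaces in a product.} Build a surface $\Si$ of genus $15$ from a holed sphere, with base point $y_0$, by attaching two one-holed copies of $F$, five one-holed tori $P_1,P_2,P_3,P_5,P_6$, and a one-holed surface $P_4$ of genus two. Let $k_i,k_i'$ be standard curves on the torus $P_i$. Let $u_1,\dots,u_4$ be the usual chain of curves on $P_4$.

Define $\gf:\Si\to F$ as follows. It has degree one on each copy of $F$. It runs once round $\alpha_1,\alpha_2,\alpha_1$ across thin annuli parallel to $k_1',k_2',k_3'$ respectively. It runs once round the parallel copy of $\eta^*$ across a thin annulus parallel to $u_2$. Elsewhere it equals $x_0$. Its graph $S\subset F\times\Si$ has square $2\chi(F)=-12$. We identify $F$ with $F\times y_0$.

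The tori $T_i=\gamma_i\times k_i$ ($i=1,2$) meet $S$ in three points each. Orient them so that these points are positive. Consider also the tori
$$
U_1=\eta\times u_1,\quad U_2=\eta^*\times u_2,\quad U_3=\eta\times u_3,\quad U_4=\eta^*\times u_4 ,
$$
oriented so that consecutive ones cross once. The surface $S$ misses $U_2,U_4$ and meets each of $U_1,U_3$ in one point. The part of $\gf$ on $P_4$ contributes $\pm[U_2]$ to $[S]$. We choose its direction so that both points are positive.

\m
{\em Step 3: the form.} On $H_1(F)$ put $\rho(\alpha_2)=e_1$ and $\rho(\beta_2)=\rho(\alpha_3)=e_2$, and send the other standard generators to $0$. On $H_1(\Si)$ put $\rho(k_i)=e_3$ and $\rho(k_i')=e_4$ for $i=5,6$. Send $k_1,k_2,u_2,u_4$ to $\pm e_1$ and the other generators to $0$. Then $a$ is represented by
$$
\om=\sigma_F+2\kappa\,\sigma_\Si+\sum_{i=1,2,4}\xi_i'\wedge\xi_i .
$$
Here $\sigma_F,\sigma_\Si$ are area forms of total area one, $\xi'_i$ is a closed 1-form supported in $P_i$, and the $\xi_i$ are any closed 1-forms on $F$ in the class $e_2^*$.

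The class $e_2^*$ takes the values $\pm2,3,1,0$ on $\gamma_1,\gamma_2,\eta^*,\eta$. Hence the forms and the four signs can be chosen so that $\xi_4$ vanishes near $\eta$, and $\om$ is non-negative with positive integral on $T_1,T_2,U_2,U_4$. As in Thurston's argument \cite{T}, we now fix $\kappa$ so large that $\om$ is symplectic and is positive on $S$.

Near their crossings the $U_i$ are Lagrangian. Lagrangian surgery \cite{P} turns $U_1\cup U_2$ and $U_3\cup U_4$ into surfaces $V$ and $V'$ of genus two and square two, which cross once. On $T_1,T_2,V,V'$ the form $\om$ is non-negative with positive integral. Choose a 1-form $\zeta$, supported near these surfaces, such that $\om+d\zeta$ is an area form on each of them. Replace $\om$ by $\om+t\,d\zeta$ with $t>0$ small. Now all four are symplectic.

Let $B$ be the smoothing of $S\cup T_1\cup T_2$. It has genus $21$ and square $0$.

\m
{\em Step 4: the parity of $e$.} If $j=5$, perform Luttinger surgery with coefficient one on the product of a parallel copy of $\alpha_1$ with $k_3$, in the direction $\alpha_1+k_3$. This torus misses all our surfaces. Let $c_5\subset S$ be the curve over $k_3$. The dual torus $\beta_1\times k_3'$ shows that the surgery imposes a relation
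\begin{equation}\label{eq:c5}
c_5=\alpha_1k_3=[\beta_1^{\pm1},k_3'^{\,\pm1}]^{\pm1},
\end{equation}
cf.\ \cite[Section 2]{BK2}. The fundamental group is still generated by $\pi_1(F)$ and $\pi_1(\Si)$, because the complement of a product torus $\alpha\times k$ is the union of $(F\setminus\alpha)\times\Si$ and $F\times(\Si\setminus k)$. The meridian of the new core has infinite order in the first homology of the complement. So the core is null-homologous over $\R$, and the result is adapted by Lemma~\ref{L:adapted}(ii).

If $j=4$, do nothing. Call the manifold $Z_0$ in both cases. Its Betti numbers $(b_1,b_2)$ are $(38,242)$ if $j=4$ and $(37,240)$ if $j=5$, and $\chi(Z_0)=168$.

\m
{\em Step 5: the residue of $\chi$.} If $b=0$, put $Z=Z_0$. Otherwise let $f=b-1$ if $\eps=1$, and $f=b-3$ if the type is triangular.

Take copies $V'_1,\dots,V'_f$ of $V'$, given by small multiples of a normal section with two positive zeros, one of them at $O=V\cap V'$. For a triangular type take also three such copies $V_1,V_2,V_3$ of $V$. Perturb them near the zeros so that all but $V_3$ pass through $O$, and all other crossings are double points. We arrange that near $O$ they are complex lines in a Darboux chart, where $V_1,V_2,V_3$ form a small triangle.

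Blow up $O$, a general point of each $V_i'$, and the two other vertices of the triangle if there is one. This makes $b$ blow-ups. The proper transforms $J_1,\dots,J_{b-\eps}$ have square zero. Any two of them are disjoint or cross once, and each crosses $B$ once. Let $Z$ be the result of adding handles along $J_1,J_2,\dots$ in turn, continuing $B$ and the later $J_i$ by blocks. Then $\chi(Z)\equiv b\pmod4$.

For these handles we put $\rho(p)=e_3$, $\rho(q)=e_4$, and we choose the form differently. For small $t>0$ the class $a+t\sum\PD(J_i)$ on the blow-up is symplectic, with all our surfaces symplectic. Indeed, it results from a small perturbation of $\om$ followed by small blow-ups.

Let $J$ be $J_i$ with the blocks it has acquired, and let $(f_1,f_2):J\to T^2\times T^2$ induce $\rho$. Then $\deg f_1>0$. We may take $f_2$ constant outside the blocks and of non-negative Jacobian on them. Let $\sigma_J$ be an area form of total area $\deg f_1$, let $\sigma$ be the unit area form of $T^2$, and let $h(x,y)=f_2(x)+y$. The form $\sigma_J+\kappa h^*\sigma$ on $J\times T^2$ is symplectic, has class $a$, and is positive on both factors. The same is therefore true of a form in the nearby class
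$$
a-t\PD(J)+t\,m\PD(T^2),
$$
where $m$ is the number of later surfaces $J_l$ which cross $J$.

Now apply \cite[Theorem 1.4]{G}. The sum along $J$ is symplectic, and symplectic surfaces crossing $J$ at corresponding points are glued to symplectic surfaces. Its class is the pull-back of the class on the union along $J$ which restricts to the two given ones. That class is unique, since $H^1(J\times T^2)\to H^1(J)$ is onto. The classes $\PD(J)$ and $-\PD(J)$ glue to zero, because the canonical sections of the corresponding line bundles match along the neck. The duals of two crossing surfaces glue to the dual of the glued surface. So each sum removes one term $t\PD(J_i)$, and $Z$ is adapted.

\m
{\em Step 6: proof of {\rm(i)--(iii)}.} Item (i) holds because $\rho(\alpha_1)=\rho(\beta_1)=0$.

Number the three points of $S\cap T_i$ along $\gamma_i$, starting at the beginning of $x_{i1}$. Let $c_{2i-1}$ and $c_{2i}$ be the vanishing cycles of the smoothing at the second and the third point. They bound vanishing discs.

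Each loop in \eqref{eq:eight} is represented on $B$ by a loop which meets at most one of $c_1,\dots,c_4$. For $x_{i1}$ or $x_{i1}x_{i2}$, enter $T_i$ at the first point, follow $\gamma_i$ to the second or the third point, and return in $S$. For the other two, combine the loops $k_i$ and $\gamma_i$ on $T_i$ with the loop $\alpha_ik_i$ on $S$. Let $v$ be the simple curve which represents $\beta_1$ in this way.

Let the $s_i$ be standard generators of the surface $S$ with its blocks, adapted to the pieces of Step~2, with $c_5$ omitted if $j=5$. Together with \eqref{eq:eight} they form a list $\mathcal G$ of $e$ loops, which is a basis of $H_1(Z)$. A comparison of ranks gives (ii). In (iii), the curve $s$ is homologically independent of the $c_i$ and meets their union at most once, so the complement is connected. The complement still contains one of the copies of $F$ and one of $P_5,P_6$, so $\rho$ maps its homology onto $\Z^4$.

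\m
{\em Step 7: proof of {\rm(iv)}.} We first show that the meridians of the $J_i$ are trivial in $G$. Each $V_i'$ meets an exceptional sphere which misses the other surfaces, so its meridian is trivial.

In the triangular case the meridians $\mu_1,\mu_2,\mu_3$ of the three sides of the small triangle commute. The blow-ups give $\mu_1\mu_2=\mu_1\mu_3=\mu_2\mu_3=1$. So they all equal $\nu=\mu_1\mu_2\mu_3$, and $\nu^2=1$. The element $\nu$ is the meridian of a tubular neighborhood of $V$ containing the $V_i$, and so it commutes with push-offs of loops on $V$.

Push the part of $V$ that comes from $U_1$ to the boundary of this neighborhood. Its boundary curve lies in the ball where $U_1\cup U_2$ was smoothed, and it bounds there a disc meeting $V$ once. The complement of $V$ in this ball has cyclic fundamental group. Hence $[\eta,u_1]=\nu^{\pm1}$. The push-off $\eta\times\pt$ is freely homotopic to $v$, so $\eta^n=1$ and $\nu^{\pm n}=[\eta^n,u_1]=1$. Since $n$ is odd, $\nu=1$.

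By \ref{constr}(a) and \eqref{eq:c5}, the group $G$ is generated by $\mathcal G$. We take all pairs from $\mathcal G$ except those listed below, and we check that killing their commutators makes $G$ abelian.

Let $j=4$. Omit the $8\cdot30$ pairs formed by a loop \eqref{eq:eight} and a generator of $\pi_1(S)$. Omit also $(\alpha_2,\beta_2)$ and one dual pair of generators of $\pi_1(S)$. The surface relation of $F$ gives $[\alpha_2,\beta_2]=1$. So $\pi_1(F)$ becomes abelian, and hence central in $\pi_1(F\times\Si)$. The surface relation of $S$ supplies the last commutator.

Let $j=5$. Omit the same pairs, but keep $(\beta_1,k_3')$, and omit the seven pairs formed by $\alpha_1$ and another loop \eqref{eq:eight}. By \eqref{eq:c5} we get a quotient of $\pi_1(F\times\Si)$ in which $\alpha_1=k_3^{-1}$ commutes with $\pi_1(F)$, and we conclude as before. In both cases we have omitted exactly $b_2(Z_0)$ pairs.

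Finally, consider the handles of Step~5 in turn. If $J$ has genus $g$, then $H_1(J)$ is spanned by $\beta_1$, $\alpha_1+\beta_2$, two of the $u_i$, and the blocks of $J$. So it is a direct summand of rank $2g$ with a complement spanned by earlier members of $\mathcal G$. It suffices to pair $p$ and $q$ with these members. Thus we omit $4g+1$ pairs, including $(p,q)$, while the handle increases $b_2$ by $4g$.

There are $b-\eps$ handles and $b$ blow-ups, so $b_2(Z)-\eps$ pairs are omitted in all. There remain $\binom e2-b_2(Z)+\eps=D$ pairs. Each meets at most two of $c_1,\dots,c_4$.
\end{proof}

\section{A tower of fiber sums}\label{S:tower}

In this section and the next we prove the following statement. We write $\Z/0=\Z$, and we allow $n_i=1$.

\begin{theorem}\label{T:constr}
Let $d$ be sufficiently large and let $\Ga=\Z/n_1\oplus\dots\oplus\Z/n_d$, where $k$ of the $n_i$ are non-zero. Put $L=\ell(d)+k$. Put $\eps=1$ if all $n_i$ are even and $4\nmid L$, and $\eps=0$ otherwise. Then there is a closed symplectic $4$-manifold $M$ with $\pi_1(M)\cong\Ga$ and $\chi(M)=L+\eps$. If $d-k\ge4$, it can be chosen adapted.
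\end{theorem}

Take $j\equiv d\pmod2$ and the type $(b,\eps)$ with $b\equiv L+\eps\pmod4$. If this type is triangular, then some $n_i$ is odd. Let $Z$ be given by Proposition~\ref{P:seed}. There are only fourteen manifolds $Z$, so constants depending on $Z$ are absolute.

Trivialize the normal bundle of $B$ so that $c_1,\dots,c_4$ are pushed off into their discs. Near these curves, all parallel copies and all handles below use this trivialization.

\begin{construction}\label{tower}
Let $r,N,w$ be integers with $e+2r+2N=d$, to be chosen below. Add $r$ handles along nearby parallel copies of $F$. We call them {\em passive}. Split $B$ in the last of them as in \ref{constr}(c), using a one-holed torus on which $\rho$ vanishes. This gives a pair $C,C'$.

Then perform $N-w$ stages. At each stage, add a handle along $C$ and split $C'$ in it to get the next pair. At the last stage no splitting is done. At each of the first $w$ stages, first add a {\em twin} handle along a parallel copy of $C$. These $N$ handles are called {\em active}. In each of them, before splitting, we make the surgeries described in Construction~\ref{surgeries}. The result is $M$.
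\end{construction}

Each surface $C$ is a copy of $B$ with one block for every handle of the earlier stages, including the passive ones. We shrink each block to a thin neighborhood of its two generators. Then the blocks are disjoint and miss the crossing point with $C'$.

The first $R$ passive blocks are called {\em auxiliary}, where the constant $R$ is fixed in Lemma~\ref{L:draw}. The other passive blocks, except the last one, are called {\em ordinary}.

For the splitting at a given stage we take $W$ to be an ordinary block $X$, joined to the crossing point by a thin band. The band misses the $c_i$ and the other blocks, and it ends along the arc described in \ref{constr}(c). The block $X$ is any one not involved in the relations given below to the handles of this stage and the next.

\subsection{The relations}
Choose closed curves $v_1=v,v_2,\dots,v_e$ on $B$ which form a basis of $H_1(Z)$, all but four of them in the kernel of $\rho$. After adding multiples of $v$ to their classes, we may assume that each meets $c_1$ exactly once.

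We use the following basis $g_1,\dots,g_d$ of $H_1(Z)\oplus\Z^{2r+2N}$:
\begin{itemize}
\item the curve $v$, and its band sums with the generators of the passive blocks;
\item the curves $v_2,\dots,v_e$, altered by classes of auxiliary blocks in Lemma~\ref{L:draw};
\item the curves $p,q$ of the active handles.
\end{itemize}
This is a basis whatever the alterations are. Number it so that $v$ corresponds to an odd $n_i$ in the triangular case. If $d-k\ge4$, let the four elements with $\rho\ne0$ correspond to $n_i=0$.

Below, $x$ and $x'$ denote generators of blocks. We want to impose the following relations.
\begin{enumerate}
\item[(R1)] The $D$ commutators of Proposition~\ref{P:seed}(iv).
\item[(R2)] One relation for each handle, namely the boundary of its block.
\item[(R3)] $[x,s_i]$, for $x$ in a passive block.
\item[(R4)] $[x,x']$, for $x,x'$ in two different passive blocks, or in the two blocks created at the same stage.
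\item[(R5)] $g_i^{n_i}$, for $n_i\ne0$.
\end{enumerate}
A relation $[x,s]$ in (R3) or (R4) is represented by the boundary of the one-holed torus spanned by $x$ and a band sum $x^*s$, where $x^*$ is the other generator of the block of $x$. This boundary is conjugate to $[x,s]^{\pm1}$ as soon as $[x,x^*]=1$.

For the last two handles we modify (R2). The last surface $C$ contains a one-holed surface of genus two, made of the newest block and the copy of the torus $W$ used at the preceding stage. Let $y,z$ be the generators of the block $X\subset W$ which are parallel to the loops so named in \ref{constr}(c). Let $H'$ be the one-holed torus in this subsurface spanned by $z$ and $yp$, and let $H''$ be a complementary one-holed torus. The two relations are $\partial H'$ and $\partial H''$.

\m
Each active handle has $2j$ {\em slots} $(c_i,p)$ and $(c_i,q)$. Each slot will impose one relation.

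\begin{lemma}\label{L:count}
For large $d$ one can choose $r$ comparable to $\sqrt d$ and $w=O(r)$ so that there are as many slots as relations. Then $\chi(M)=L+\eps$.
\end{lemma}

\begin{proof}
Consider a handle preceded by $h$ others, and put $e'=e+2h$. If it is passive, it adds $12$ to $\chi$ and brings $1+2(e'-8)$ relations (R2)--(R4). If it is active, it adds $2(e'+j)-4$ to $\chi$ and brings one such relation and $2j$ slots. For the second handle of a stage, the increase of $\chi$ is smaller by four and there are four more relations.

In every case $\chi+\#\text{relations}-\#\text{slots}$ grows by $2e'-3=\ell(e'+2)-\ell(e')$. Since $\chi(Z)+D=\ell(e)+\eps$ and there are $k$ relations (R5), we get
$$
\chi(M)+\#\text{relations}-\#\text{slots}=L+\eps .
$$

Let $\Phi(r)$ be the excess of slots over relations when $w=0$. It is divisible by four, because $\chi(M)\equiv\chi(Z)\equiv L+\eps\pmod4$. We have
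$$
\Phi(r)=\tfrac12(2j-1)d-k-2r^2+O(r+1),\qquad \Phi(r)-\Phi(r+1)=O(r+1).
$$
Let $r$ be the first integer with $\Phi(r+1)<0$. Since $0\le k\le d$, it is comparable to $\sqrt d$. Put $w=\Phi(r)/4$.
\end{proof}

\subsection{Distributing the relations}\label{distr}
Call a relation (R4) between two ordinary blocks {\em easy}. In each active handle one of $c_1,\dots,c_4$ will be called {\em principal}, and so will its two slots.

The last handle gets $\partial H'$ and $\partial H''$ in its principal slots. Every other active handle, except the twins, gets in its second principal slot the relation (R2) of the handle in which the preceding splitting was done. The relations (R5) for $p$ and $q$ of an active handle go to non-principal slots $(c,q)$ and $(c,p)$, respectively, of that same handle.

Only $O(r)$ other relations are not easy. We give each of them to a handle of its own, at a stage later than $w+1$ and before the last, in the first principal slot. For (R1) the principal curve is one missed by the two loops. For (R5) it is $c_1$.

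The easy relations fill the remaining slots. We claim that this can be done so that no two relations of a handle involve the same block. Take a distribution with the fewest conflicts, and suppose that an easy relation is in conflict. Each block is involved in $O(r)$ relations, and each handle has at most ten slots. So only $O(r)$ easy relations would create a new conflict if exchanged with the given one. There are about $2r^2$ easy relations, and hence some exchange reduces the number of conflicts. This proves the claim.

\begin{lemma}\label{L:draw}
If $R$ is large enough, depending only on $Z$, then for each slot of an active handle, with curve $c$, there is a simple closed curve $\tau\subset C$ which meets $c$ once. For {\rm(R1)--(R4)} there is also a one-holed torus $H$, joined to $\tau$ by an arc. They have the following properties.
\begin{enumerate}
\item[(i)] The figures of different slots are disjoint, and they miss $W$.
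\item[(ii)] For {\rm(R2)--(R4)}, $H$ represents the relation. For {\rm(R1)}, $H$ is spanned by the two given loops with elements of auxiliary blocks inserted.
\item[(iii)] For a relation {\rm(R5)} in a principal slot, $\tau=g_i$. In all other cases $\rho(\tau)=0$, and $\tau$ enters no blocks but auxiliary ones.
\item[(iv)] A figure meets $c_1\cup\dots\cup c_j$ only in $\tau\cap c$, with one exception: in the first principal slot, the torus $H$ of {\rm(R1)} or {\rm(R3)}, or the curve $g_i$, may meet the non-principal curves.
\end{enumerate}
Here loops are considered modulo the boundaries of the blocks.
\end{lemma}

\begin{proof}
Collapse each block to a marked point, so that $C$ becomes $B$. Collapse also $W$, and a one-holed subsurface around each torus $H$ of (R2) or (R4), to a marked point each. These subsurfaces can be taken disjoint and off the $c_i$.

At most one relation of the handle involves curves on $B$. These are a pair of loops from (R1), or one of the $s_i$ or $v_i$. Make the two loops of (R1) cross transversally at their base point. For every other $\tau$ that is needed, take a closed curve in $B$ which meets its own $c$ once, misses the other $c_i$, and has $\rho=0$. Add the connecting arcs, avoiding the $c_i$. By Proposition~\ref{P:seed}(iii) this is possible. If $s_i$ or $v$ is present, it is possible in the complement of that simple curve.

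Only finitely many pictures are needed. Put each in general position, and let $R-2$ be a bound for the number of unwanted crossings. Now move the picture by an isotopy of $B$ which fixes the $c_i$. Since their complement is connected, we can take the free ends of the arcs to the appropriate marked points, and the unwanted crossings to auxiliary points not otherwise in use. For a band sum of $v$ with a block, we take a point of $v$ to that block. For (R3), we first slide the base point of $s_i$ to the marked point of the block, which lies next to it, and then keep this point fixed.

Restore the blocks. Two arcs with linked ends can be made disjoint in a one-holed torus, so all unwanted crossings disappear. This inserts elements of auxiliary blocks in the curves concerned, which are never $s_i$ or $v$. It does not change the values of $\rho$.
\end{proof}

\begin{construction}\label{surgeries}
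We describe the surgeries for a slot $(c,p)$; for $(c,q)$ interchange $p$ and $q$.

For (R1)--(R4), let $\tau_+$ and $\tau_-$ be the two boundary curves of a thin neighborhood of the figure, oriented so as to be homologous. Thus $\tau_+$ is parallel to $\tau$, and $\tau_-$ is its band sum with $\partial H$. Perform surgery on $\tau_\pm\times q$ with direction $\tau_\pm$ and coefficient $\pm1$.

For (R5), perform surgery on $\tau\times q$ with coefficient $n_i$. The direction is $g_i$, which is either $\tau$ or $q$.
\end{construction}

This completes the construction of the symplectic manifold $M$, and $\chi(M)=L+\eps$ by Lemma~\ref{L:count}. If $d-k\ge4$, then $\rho$ vanishes on all the surgery directions. So in this case $M$ can be taken adapted, by Lemma~\ref{L:adapted} applied at each stage.

\section{The fundamental group of the tower}\label{S:pi1}

Put $\Pi=\pi_1(M)$. A loop on one of the surfaces $C$ is regarded as a loop in a fiber of the corresponding handle.

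\begin{lemma}\label{L:principal}
The relation in each principal slot holds in $\Pi$.
\end{lemma}

\begin{proof}
The principal curve $c$ is trivial in $\Pi$. Indeed, near $c$ all the surfaces $C$ are parallel copies of $B$, so $c$ can be moved past them into its disc. Apply Lemma~\ref{L:insert} to $c$. Later handles do not interfere, because they are added along surfaces which meet this handle only over $W$. By Lemma~\ref{L:draw}(iv) the only insertion is $g_i^{\pm n_i}$ or $(\tau_+\tau_-^{-1})^{\pm1}$, and the latter is conjugate to $(\partial H)^{\pm1}$. So this element is trivial.
\end{proof}

\begin{lemma}\label{L:merid}
The meridians of all handles of the tower are trivial in $\Pi$.
\end{lemma}

\begin{proof}
For the twins and the first $r-1$ passive handles, the meridian is the boundary of the block. So it is trivial by Lemma~\ref{L:principal}.

Consider the last surface $C$. The curves $\partial H'$, $\partial H''$ and $\partial X$ are trivial. Hence so is the boundary of the newest block, which is the meridian of the last handle but one. It follows also that $z$ commutes with $y$ and $p$, all three being regarded as push-offs of loops on $C$. These push-offs commute with the meridian $\mu$ of the last handle.

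Now consider the part $W\times K$ of the last handle but one. There $C$ is the graph of $y\circ\theta$, and its complement is a bundle over $K$ with fiber $W\setminus\pt$. The fundamental group of this fiber is generated by $\mu$ and the two generators of $X$. By the last remark in \ref{constr}(c), and since the meridian of this handle is already trivial, these generators are push-offs of the loops $y,z$ on $C$. So the fiber group has abelian image in $\Pi$.

The push-off of $p$ acts on the fiber group by pushing the puncture round $y$. On $H_1(W\setminus\pt)$ this sends $z$ to $z\pm\mu$. Since $p$ commutes with $z$, we get $\mu=1$.

For any remaining handle, relation (R2) was imposed on the next surface $C$. That surface is punctured in this handle only by later surfaces. So the relation says that the meridian is trivial modulo later meridians, and descending induction completes the proof.
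\end{proof}

It follows that $\pi_1(Z)$, and the fundamental group of every intermediate manifold, maps to $\Pi$. The boundaries of all blocks are trivial in $\Pi$. Let $A$ be the image of $\pi_1(Z)$.

\begin{lemma}\label{L:core}
The subgroup $A'$ generated by $A$ and the auxiliary blocks is abelian, and it commutes with all passive blocks.
\end{lemma}

\begin{proof}
All the relations used here are in principal slots. In the triangular case $v^n=1$ for some odd $n$. So $A$ is always a quotient of the group $G$ of Proposition~\ref{P:seed}(iv).

An auxiliary block commutes with $\pi_1(F)$ by construction, and with the $s_i$ by (R3). Hence it commutes with $A$. By (R4) the auxiliary blocks commute with each other; the connecting bands do not matter, as they only conjugate by elements of $A$. Thus the auxiliary blocks are central in $A'$, and their insertion does not change the commutators (R1). Therefore $A$ and $A'$ are abelian.

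Every other passive block commutes with $\pi_1(F)$. This includes the last one, whose generators differ from $p,q$ by elements of the abelian image of $\pi_1(F)$. By (R3) and (R4) it commutes with $A'$.
\end{proof}

\begin{lemma}\label{L:all}
The relations in all the slots hold in $\Pi$.
\end{lemma}

\begin{proof}
Since $A$ is abelian, all of $c_1,\dots,c_j$ are trivial. Apply Lemma~\ref{L:insert} to a non-principal curve $c$. Besides the insertion belonging to the slot, there may be insertions from the first principal slot.

If that slot carries (R5), they are trivial by Lemma~\ref{L:principal}. Otherwise they are conjugates of its curve $\tau_-^{\pm1}$ by elements of $A'$ and of a passive block. Now $\tau_-$ is conjugate in the same way to $\tau_+\in A'$, because $\partial H=1$. By Lemma~\ref{L:core} these insertions all equal $\tau_+^{\pm1}$. They come in adjacent pairs with opposite signs, where $c$ enters and leaves the neighborhood of $H$, and so they cancel. We conclude as in Lemma~\ref{L:principal}.
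\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:constr}]
It remains to show that $\Pi\cong\Ga$. By Lemmas~\ref{L:core} and~\ref{L:all}, the subgroup generated by $A$ and the passive blocks is abelian. Suppose that the manifold built before a given stage has fundamental group with abelian image in $\Pi$. By Proposition~\ref{P:seed}(ii), $\pi_1(C)$ maps onto this image.

Apply Lemma~\ref{L:insert} in a handle of this stage. The insertions from (R5) are trivial, and the others lie in the image of $\pi_1(C)$. So the handle contributes only the two generators $p,q$, which commute by Lemma~\ref{L:merid}. Along a closed loop the insertions from $\tau_+$ and $\tau_-$ cancel, since these curves are homologous. Hence $p$ and $q$ commute with $\pi_1(C)$. If the stage has two handles, their generators commute by (R4). By induction $\Pi$ is abelian and is generated by the $g_i$. By (R5) it is a quotient of $\Ga$.

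Conversely, we construct an epimorphism $H_1(M)\to\bigoplus\Z g_i/n_ig_i=\Ga$, one handle at a time. The surgeries on the tori over the pairs $\tau_\pm$ turn an active handle into a $C$-bundle over $K$. Its monodromies are products of opposite Dehn twists along homologous disjoint curves. They act trivially on $H_1(C)$, so the first homology of the bundle is $H_1(C)\oplus\Z p\oplus\Z q$. The homomorphism already defined on $H_1(C)$ therefore extends, with the required values on $p$ and $q$, and it vanishes on the meridian. It survives the surgeries (R5), because $n_ig_i=0$ in $\Ga$. By the Mayer--Vietoris sequence it is defined on the new manifold.

Thus each of $\Pi$ and $\Ga$ is a quotient of the other. As they are finitely generated abelian groups, they are isomorphic.
\end{proof}

\section{The smallest manifolds with abelian fundamental group}\label{S:min}

The first half of the next proof is the standard estimate of \cite{HW}. For free abelian groups the parity argument is the one behind the result of \cite{BK1} quoted above.

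\begin{lemma}\label{L:lower}
If $M$ is a closed symplectic $4$-manifold with abelian fundamental group $\Ga$, then $\chi(M)\ge L(\Ga)+\eps(\Ga)$.
\end{lemma}

\begin{proof}
Take a prime $p$ with $\dim\Ga/p\Ga=d$. By the K\"unneth formula, $H^2(\Ga;\F_p)$ has dimension $\binom d2+k$. It injects into $H^2(M;\F_p)$ by the Hopf sequence. Poincar\'e duality now gives $\chi(M)\ge L(\Ga)$.

Suppose that $p=2$ is allowed and that equality holds. Then $H^2(M;\F_2)$ is spanned by products $xy$ of classes of degree one and by reductions of integral torsion classes. Each $x^2$ is the reduction of an integral torsion class, and the product of two torsion classes vanishes in $H^4(M;\Z)=\Z$. So every element of $H^2(M;\F_2)$ has square zero. The intersection form is therefore even, and the signature $\sigma$ is divisible by $8$. For an almost complex 4-manifold $\chi+\sigma$ is divisible by $4$. Hence $4\mid L(\Ga)$.
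\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Apply Theorem~\ref{T:constr} to a decomposition of $\Ga$ into $d$ cyclic groups, and use Lemma~\ref{L:lower}. If $\rank\Ga\ge4$, the manifold is adapted and hence symplectically aspherical.

Conversely, an aspherical symplectic class on a closed 4-manifold comes from $H^2(\Ga;\R)$ and has non-zero square. This forces $\rank\Ga\ge4$, as in \cite{KRT}.
\end{proof}

\begin{cory}\label{c:all}
There is an absolute constant $C_0$ such that every finitely generated abelian group $\Ga$ of rank at least four is the fundamental group of a closed symplectically aspherical $4$-manifold $M$ with
$$
L(\Ga)\le\chi(M)\le L(\Ga)+C_0 .
$$
\end{cory}

\begin{proof}
Only the case $d<d_0$ remains. Add summands $\Z/1$ until there are $d_0$ summands, and apply Theorem~\ref{T:constr}. This gives $\chi(M)\le\ell(d_0)+d_0$, while $L(\Ga)\ge0$.
\end{proof}

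\begin{thebibliography}{ABKP}

\bibitem[ABKP]{ABKP} J. Amor\'os, F. Bogomolov, L. Katzarkov, T. Pantev, {\em Symplectic Lefschetz fibrations with arbitrary fundamental groups}, J. Differential Geom. 54 (2000), 489--545.

\bibitem[ADK]{ADK} D. Auroux, S. Donaldson, L. Katzarkov, {\em Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. 326 (2003), 185--203.

\bibitem[BK1]{BK1} S. Baldridge, P. Kirk, {\em On symplectic 4-manifolds with prescribed fundamental group}, Comment. Math. Helv. 82 (2007), 845--875.

\bibitem[BK2]{BK2} S. Baldridge, P. Kirk, {\em Constructions of small symplectic 4-manifolds using Luttinger surgery}, J. Differential Geom. 82 (2009), 317--361.

\bibitem[DDJ]{DDJ} L. F. Di Cerbo, A. Dranishnikov, E. Jauhari, {\em Symplectically aspherical K\"ahler manifolds, scalar curvature, and the fundamental group}, arXiv:2607.05170.

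\bibitem[FPS]{FPS} R. Fintushel, B. D. Park, R. Stern, {\em Reverse engineering small 4-manifolds}, Algebr. Geom. Topol. 7 (2007), 2103--2116.

\bibitem[G]{G} R. Gompf, {\em A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

\bibitem[HW]{HW} J.-C. Hausmann, S. Weinberger, {\em Caract\'eristiques d'Euler et groupes fondamentaux des vari\'et\'es de dimension 4}, Comment. Math. Helv. 60 (1985), 139--144.

\bibitem[KRT]{KRT} J. K\c edra, Yu. Rudyak, A. Tralle, {\em On fundamental groups of symplectically aspherical manifolds II: abelian groups}, arXiv:math/0606400.

\bibitem[KL]{KL} P. Kirk, C. Livingston, {\em The Hausmann--Weinberger 4-manifold invariant of abelian groups}, Proc. Amer. Math. Soc. 133 (2005), 1537--1546.

\bibitem[Lu]{Lu} K. Luttinger, {\em Lagrangian tori in $\R^4$}, J. Differential Geom. 42 (1995), 220--228.

\bibitem[P]{P} L. Polterovich, {\em The surgery of Lagrange submanifolds}, Geom. Funct. Anal. 1 (1991), 198--210.

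\bibitem[T]{T} W. Thurston, {\em Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\end{thebibliography}

\end{document}
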